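\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\WLSC}{\mathrm{WLSC}}
\newcommand{\WUSC}{\mathrm{WUSC}}

\title{Hitting times of points, intervals and balls\\ for L\'evy processes without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the order of the probability that a L\'evy process avoids a point or a ball up to time $t$. For a point the estimate holds, with absolute constants, for every symmetric process on the line for which $0$ is regular for itself. For a ball it holds for every isotropic process in $\R^d$, $d\ge2$, which is not compound Poisson, and for $d=1$ we give a necessary and sufficient condition on the characteristic exponent. As an application we factorize the heat kernel of the exterior of a ball for unimodal processes, including recurrent ones in dimensions one and two. The scaling conditions used for the heat kernel are shown to be necessary.
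\end{abstract}

\section{Introduction}

Let $X$ be an isotropic L\'evy process in $\R^d$ (a symmetric one if $d=1$) with unbounded characteristic exponent $\psi$. Let $T_R$ be the time at which $X$ enters the closed ball of radius $R\ge0$ centred at the origin. Our aim is to estimate $\p^x(T_R>t)$ from both sides, uniformly in $x$, $t$ and $R$. Grzywny and Ryznar \cite{GR} did this for $d=1$ when $\psi$ has the global weak lower scaling property with index $\alpha>1$. Here we determine what remains true when that hypothesis is dropped.

For points no hypothesis is needed beyond the one under which they are hit. If $d=1$ and $\int_0^\infty(1+\psi(s))^{-1}ds<\infty$, then, with absolute constants,
\begin{equation}\label{i1}
\p^x(T_0>t)\approx 1\wedge\frac{K(x)}{u^{1/t}(0)},\qquad x\in\R,\ t>0
\end{equation}
(Theorem \ref{points}). Here $K(x)=\frac1\pi\int_0^\infty\frac{1-\cos xs}{\psi(s)}ds$ is the compensated potential kernel and $u^\lambda(0)=\frac1\pi\int_0^\infty\frac{ds}{\lambda+\psi(s)}$.

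To treat balls, let $\psi^*(r)=\sup_{s\le r}\psi(s)$, let $V(r)\approx\psi^*(1/r)^{-1/2}$ be the function defined in Section \ref{prel}, and put
$$g_R(r)=V(r\wedge R)\int_R^{2(r\vee R)}\frac{V^2(s)}{s^{d+1}}\,ds .$$
Our main result, Theorem \ref{balls}, is the estimate
\begin{equation}\label{i2}
\p^x(T_R>t)\approx 1\wedge\frac{g_R(|x|-R)}{g_R\big(V^{-1}(\sqrt t)\big)},\qquad |x|>R>0,\ t>0 .
\end{equation}
For $d\ge2$ it holds for all our processes, with constants depending only on $d$. For $d=1$ it holds \emph{if and only if} there is $A<\infty$ such that
\begin{equation}\label{A}
\int_0^r\frac{s^2}{\psi(s)}\,ds\le A\,\frac{r^3}{\psi^*(r)},\qquad r>0. \tag{A}
\end{equation}
This condition is satisfied whenever $\psi\approx\psi^*$, hence by all unimodal processes and under lower scaling with any index $\alpha>0$. The process may be transient or recurrent and need not hit points. Condition \eqref{A} can fail (Example \ref{bad}), and then there is no uniform two-sided estimate by any function that is monotone in $|x|$. In that case we do not obtain an explicit formula for all times, but the tail is still comparable with its Laplace transform (Proposition \ref{laplace}).

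Finally, let $X$ be unimodal with density $p_t$, and let $p^D_t$ be the heat kernel of $D=\{|x|>R\}$. For $d=1$ we prove that
\begin{equation}\label{i3}
p_t^D(x,y)\approx\p^x(T_R>t)\,\p^y(T_R>t)\,p_t(x-y)
\end{equation}
holds uniformly if and only if $\psi$ has lower and upper scalings with $0<\alpha\le\beta<2$. In \cite{GR} sufficiency was proved for $\alpha>1$. Under the lower scaling alone, and in every dimension, \eqref{i3} holds for $x,y$ in the same component of $D$, up to a dilation of the argument of $p_t$ (Theorem \ref{HK}). The introduction of \cite{GR} asks for such estimates for recurrent processes on the line or in the plane which do not hit points. Theorem \ref{HK} provides them for unimodal processes with lower scaling.

The study of these tails goes back to Port \cite{Port} for stable processes. Kwa\'snicki \cite{Kw} and Juszczyszyn and Kwa\'snicki \cite{JK} treated $T_0$ by spectral methods, under regularity assumptions on $\psi$. The two-sided bounds for $T_0$ in \cite[Section 3]{GR} require $\psi\approx\psi^*$ together with either monotonicity of $K$ or scaling with $\alpha>1$. Grzywny, Le\.zaj and Mi\'sta \cite{GLM} extended the hitting time estimates of \cite{GR} to a class of non-symmetric processes, still with $\alpha>1$. We do not consider non-symmetric processes. For balls, Bogdan, Grzywny and Ryznar estimated the tail \cite[Theorem 6.3]{BGRb} and the heat kernel \cite[Theorem 5.4]{BGRd} for unimodal processes with both scalings and $\beta<2\wedge d$, which forces transience. All isotropic stable processes are covered in \cite{BGRs}, and transient relativistic ones in \cite{CKS}. The recent preprint \cite{U} removes the scaling assumptions from the tail estimate for unimodal processes when $t\le V^2(R)$, and for all $t$ when $d\ge3$. (We have seen only excerpts of \cite{U}, and this description relies on them.) We claim no novelty for \eqref{i2} in those cases. What is new in \eqref{i2} is the large-time behaviour in dimensions one and two, the absence of unimodality, and the necessity of \eqref{A}.

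We use neither the Harnack inequality nor the derivative of the renewal function, on which the interval estimates of \cite{GR} rest. A quadratic test function reduces the tail to its Laplace transform, which is then estimated through equilibrium measures. The decay at the boundary comes from comparing the capacities of two nearby balls.

Section 2 fixes the notation and evaluates some Fourier integrals. Section 3 contains the reduction to the Laplace transform and the proof of \eqref{i1}. Section 4 deals with the boundary behaviour, Section 5 with \eqref{i2}, and Section 6 with the heat kernel.

\section{Preliminaries}\label{prel}

We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Constants depend only on $d$, and additionally on $A$ or on the scaling parameters when the corresponding condition is assumed. By $B_R$ we denote the closed ball centred at $0$, by $B(x,r)$ an open ball, and by $\tau_U$ the exit time from $U$. Radial functions are identified with their profiles.

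Throughout,
$$\psi(\xi)=\sigma^2|\xi|^2+\int(1-\cos\xi\cdot z)\,\nu(dz)$$
is unbounded and $\nu$ is invariant under linear isometries. Then $\psi(\xi)>0$ for $\xi\ne0$. Let
$$h(r)=\frac{\sigma^2d}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz),\qquad V(r)=h(r)^{-1/2},\qquad L_t=V^{-1}(\sqrt t).$$
The function $V$ increases continuously from $0$ to $\infty$, and $V(ar)\le aV(r)$ for $a\ge1$. It is comparable with the renewal function denoted by $V$ in \cite{GR}. Clearly $\psi(\xi)\le2h(1/|\xi|)$.

The next lemma collects known facts; see \cite{Pruitt}, \cite[Theorem 3.1]{KMR} and \cite[Lemma 2.1, Propositions 2.4 and 2.6]{BGRb}. The first inequality in \eqref{pruitt} is Dynkin's formula for a smooth cut-off function.

\begin{lem}
For $r,t>0$ and every stopping time $\tau$ with finite mean we have $\psi^*(1/r)\approx h(r)$ and
\begin{gather}
\p^x\Big(\sup_{s\le\tau}|X_s-x|\ge r\Big)\lesssim h(r)\,\E^x\tau,\qquad \E^x\tau_{B(x,r)}\lesssim V^2(r),\label{pruitt}\\
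\p^0\Big(X^1_s>-r\text{ for all }s\le t\Big)\approx1\wedge\frac{V(r)}{\sqrt t},\label{half}
\end{gather}
where $X^1$ is the first coordinate of $X$.
\end{lem}

We write $\psi\in\WLSC(\alpha,\gamma)$ if $\psi(as)\ge\gamma a^\alpha\psi(s)$ for all $a\ge1$, $s>0$, and $\psi\in\WUSC(\beta,\gamma')$ if $\psi(as)\le\gamma'a^\beta\psi(s)$ for the same $a,s$. The process is \emph{unimodal} if its distributions have radially non-increasing densities. By \cite{Wat} this is equivalent to $\nu$ having such a density, which we denote by $\nu(r)$.

\begin{rem}\label{remA}
If $\psi\ge a\psi^*$, then $\psi(s)\gtrsim a(s/r)^2\psi^*(r)$ for $s\le r$, so \eqref{A} holds with $A\lesssim1/a$. This applies with $a=\gamma$ if $\psi\in\WLSC(\alpha,\gamma)$, $\alpha\ge0$, and with $a=\pi^{-2}$ if $X$ is unimodal \cite[Proposition 2]{BGRa}. If $d\ge2$, the mean of $1-\cos(s\omega_1)$ over the unit sphere is comparable with $1\wedge s^2$, whence
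\begin{equation}\label{d2}
\psi(\xi)\approx h(1/|\xi|),\qquad d\ge2 .
\end{equation}
So for $d\ge2$ condition \eqref{A} always holds, with $A=A(d)$.
\end{rem}

We shall use the elementary fact that
\begin{equation}\label{mean}
\frac1{|B_a|}\int_{B_a}(1-\cos x\cdot\xi)\,d\xi\gtrsim1\quad\text{if }a|x|\ge1/2 .
\end{equation}
For $R,\lambda>0$ put
$$m(r)=\frac{V^2(r)}{r^d},\qquad \ell_R(r)=\int_R^{2(r\vee R)}m(s)\frac{ds}s,\qquad I_R^\lambda=\int_{|\xi|\le1/R}\frac{d\xi}{\lambda+\psi(\xi)} .$$
Thus $g_R(r)=V(r\wedge R)\ell_R(r)$. Since $m(s)\approx m(r)$ for $r\le s\le2r$, we have
\begin{equation}\label{ell}
\ell_R(R)\approx m(R),\qquad\ell_R(2r)\approx\ell_R(r)\approx\ell_{2R}(r).
\end{equation}

\begin{lem}\label{fourier}
Let $0<R\le L$ and $\lambda=h(L)$. Then
\begin{equation}\label{Flow}
\int_{|\xi|\le1/R}\frac{1-\cos x\cdot\xi}{\lambda+\psi(\xi)}\,d\xi\gtrsim\ell_R(|x|),\qquad R\le|x|\le L .
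\end{equation}
If \eqref{A} holds, then $I_R^\lambda\approx\ell_R(L)$ and
\begin{equation}\label{Fup}
\int_{\R^d}\frac{1\wedge r^2|\xi|^2}{\psi(\xi)}\,\frac{d\xi}{(1+R|\xi|)^{d+1}}\lesssim\ell_R(r),\qquad r\ge R .
\end{equation}
\end{lem}

\begin{proof}
The function $w(\xi)=\ind_{|\xi|\le1/R}/(\lambda+2h(1/|\xi|))$ is radially non-increasing. Applying \eqref{mean} to its level sets, we see that the integral in \eqref{Flow} is at least a constant times the integral of $w$ over $\{|\xi|\ge1/(2|x|)\}$. On this set $\lambda\le4h(1/|\xi|)$, and polar coordinates give \eqref{Flow}.

By \eqref{A}, for every $\rho>0$,
$$\rho^2\int_{|\xi|\le1/\rho}\frac{|\xi|^2}{\psi(\xi)}d\xi\lesssim m(\rho),\qquad\text{hence}\qquad\int_{1/(2\rho)<|\xi|\le1/\rho}\frac{d\xi}{\psi(\xi)}\lesssim m(\rho).$$
In \eqref{Fup} the region $|\xi|\le1/r$ contributes at most $Cm(r)\lesssim\ell_R(r)$. The shells with $\rho=2^jR\le r$, $j\ge0$, contribute at most $C\sum m(2^jR)\lesssim\ell_R(r)$. The shell with $\rho=2^{-j}R$, $j\ge1$, contributes at most $C2^{-j(d+1)}2^{jd}m(R)$. This proves \eqref{Fup}.

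The region $|\xi|\le1/L$ contributes at most $Cm(L)$ to $I_R^\lambda$, and the rest is bounded by \eqref{Fup} with $r=L$. The lower bound for $I^\lambda_R$ follows from \eqref{Flow} with $|x|=L$.
\end{proof}

For $R\ge0$ let $T_R=\inf\{t\ge0:X_t\in B_R\}$ and $\delta(x)=(|x|-R)_+$, and put
$$S_t(x)=\p^x(T_R>t),\qquad\Phi_R(x)=\E^xe^{-\lambda T_R},\qquad q_R(x)=1-\Phi_R(x).$$
The parameter $\lambda>0$ will be clear from the context. Since $B_R$ lies on one side of a tangent hyperplane, \eqref{half} gives
\begin{equation}\label{Slow}
S_t(x)\gtrsim1\wedge\frac{V(\delta(x))}{\sqrt t}.
\end{equation}
Translation invariance gives
\begin{equation}\label{shift}
q_R(x)\le q_{R-a}(y)\quad\text{if }|x-y|\le a\le R .
\end{equation}

Let $U^\lambda f(x)=\E^x\int_0^\infty e^{-\lambda t}f(X_t)dt$. We recall the $\lambda$-equilibrium measure of $B_R$, $R>0$ \cite[Section II.2]{Bertoin}. It is a finite isotropic measure $\mu_R$ on $B_R$ such that $\int U^\lambda f\,d\mu_R=\int f\Phi_R\,dx$ for all $f\ge0$. Its mass is the capacity $\kappa_R=\lambda\int\Phi_R\,dx$, and $\hat\Phi_R=\hat\mu_R/(\lambda+\psi)$. Fix a smooth radial probability density $\chi$ supported in $B_1$ with $\hat\chi\ge0$, and let $\chi_\varepsilon=\varepsilon^{-d}\chi(\cdot/\varepsilon)$. By Fourier inversion,
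\begin{equation}\label{inv}
\Phi_R*\chi_\varepsilon(y)=(2\pi)^{-d}\int\frac{\hat\mu_R(\xi)\hat\chi(\varepsilon\xi)\cos y\cdot\xi}{\lambda+\psi(\xi)}\,d\xi,\qquad y\in\R^d .
\end{equation}
Note that
\begin{equation}\label{cos1}
\hat\mu_R(\xi)\ge\kappa_R\cos1,\qquad\hat\chi(R\xi)\ge\cos1\qquad\text{for }|\xi|\le1/R .
\end{equation}

\section{Hitting times of points}

The first two results hold for all $d\ge1$ and $R\ge0$ and will also be used for balls. For $r>0$ let
$$\zeta_r=\inf\{t\ge0:\delta(X_t)\ge r\},\qquad\pi_r(x)=\p^x(\zeta_r<T_R).$$

\begin{lem}\label{barrier}
For all $x$ and $r>0$ we have $\E^x[\zeta_r\wedge T_R]\le18d\,V^2(r)\,\pi_r(x)$.
\end{lem}

\begin{proof}
We may assume $0<\delta(x)<r$. Let $\phi(v)=(v_+\wedge3r)^2$ and $f(y)=\phi(|y|-R)$. Suppose that $a=\delta(y)\in(0,r)$, and put $b=|z\cdot y|/|y|$. Since $|y+z|\ge|y|+z\cdot y/|y|$,
$$f(y+z)+f(y-z)-2f(y)\ge\phi(a+b)+\phi(a-b)-2\phi(a)\ge b^2\wedge r^2 .$$
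Indeed, for $b\le2r$ we have $\phi(a+b)=(a+b)^2$ and $\phi(a-b)\ge a^2-2ab$, while for $b>2r$ we have $\phi(a+b)\ge4r^2$. Also $\Delta f(y)\ge2$. By isotropy, the generator $\mathcal A$ of $X$ satisfies
$$\mathcal Af(y)\ge2\sigma^2+\frac12\int(z_1^2\wedge r^2)\,\nu(dz)\ge\frac{r^2h(r)}{2d}.$$
Let $\tau_\varepsilon$ be the exit time from $\{\varepsilon<\delta<r\}$, where $0<\varepsilon<\delta(x)$. The function $f$ is bounded, uniformly continuous, and smooth near the closure of this set. So Dynkin's formula applies to it, by mollification, and
$$\frac{r^2h(r)}{2d}\,\E^x\tau_\varepsilon\le\E^xf(X_{\tau_\varepsilon})\le\varepsilon^2+9r^2\pi_r(x).$$
By quasi-left continuity, $\tau_\varepsilon\uparrow\zeta_r\wedge T_R$ almost surely as $\varepsilon\downarrow0$.
\end{proof}

The following splitting of the tail is modelled on \cite[Proposition 3.2 and Lemma 3.3]{GR}. Lemma \ref{barrier} makes it sharp without further assumptions.

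\begin{prop}\label{laplace}
For all $R\ge0$, $t>0$ and $x\in\R^d$, with $\lambda=1/t$,
$$S_t(x)\approx\frac1t\,\E^x[T_R\wedge t]\approx q_R(x)\approx\pi_{L_t}(x).$$
Moreover, $S_{at}(x)\gtrsim a^{-1/2}S_t(x)$ for $a\ge1$.
\end{prop}

\begin{proof}
Let $L=L_t$. By Lemma \ref{barrier},
$$S_t(x)\le\frac1t\E^x[T_R\wedge t]\le\frac e{e-1}\,q_R(x),\qquad q_R(x)\le\frac1t\E^x[\zeta_L\wedge T_R]+\pi_L(x)\lesssim\pi_L(x).$$
By the strong Markov property at $\zeta_L$ and \eqref{Slow}, $S_{at}(x)\gtrsim a^{-1/2}\pi_L(x)$ for all $a\ge1$.
\end{proof}

For the rest of this section let $d=1$, $R=0$ and $\int_0^\infty(1+\psi(s))^{-1}ds<\infty$. By \cite[Corollary II.18 and Theorem II.19]{Bertoin},
\begin{equation}\label{q0}
q_0(x)=\frac{K^\lambda(x)}{u^\lambda(0)},\qquad\text{where }K^\lambda(x)=\frac1\pi\int_0^\infty\frac{1-\cos xs}{\lambda+\psi(s)}\,ds\le K(x).
\end{equation}

\begin{lem}\label{KK}
If $q_0(x)\le1/2$, then $K(x)\le3K^\lambda(x)$.
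\end{lem}

\begin{proof}
Write $q=q_0(x)$ and fix $s>0$. The function $F(y)=1-\lambda\cos(sy)/(\lambda+\psi(s))$ is the $\lambda$-potential of the non-negative function $\lambda(1-\cos sy)$. Starting the process at $0$ and stopping it at $x$, we get $F(0)\ge(1-q)F(x)$, that is,
$$\psi(s)\ge(1-q)\big(\psi(s)+\lambda(1-\cos xs)\big).$$
Hence $\lambda(1-\cos xs)\le2q\,\psi(s)$, and
$$K(x)-K^\lambda(x)=\frac1\pi\int_0^\infty\frac{\lambda(1-\cos xs)}{\psi(s)(\lambda+\psi(s))}\,ds\le2q\,u^\lambda(0)=2K^\lambda(x).\qedhere$$
\end{proof}

\begin{thm}\label{points}
For every symmetric L\'evy process on $\R$ with $\int_0^\infty(1+\psi(s))^{-1}ds<\infty$, the estimate \eqref{i1} holds with absolute constants.
\end{thm}

\begin{proof}
By \eqref{q0} and Lemma \ref{KK}, $q_0(x)$ lies between $1\wedge K(x)/u^\lambda(0)$ and one third of this number. Now apply Proposition \ref{laplace}.
\end{proof}

\begin{rem}
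If $\psi\approx\psi^*$, then $u^{1/t}(0)\approx K(L_t)$ by \cite[Lemma 2.15]{GR}. So Theorem \ref{points} contains Corollaries 3.5 and 3.6 of \cite{GR}.
\end{rem}

\section{Boundary behaviour}

We need three properties of capacity. Estimates like (a) are classical, cf.\ \cite{Hawkes}, and (b) is a consequence of Kneser's lemma on parallel sets \cite{Kneser}. We include the short proofs.

\begin{lem}\label{cap}
Let $\lambda>0$ and $0<R<R'$. Then
\begin{itemize}
\item[(a)] $\kappa_R\lesssim1/I_R^\lambda$;
\item[(b)] $\kappa_R\le\kappa_{R'}\le(R'/R)^d\kappa_R$;
\item[(c)] $(2\pi)^{-d}\int\psi\,|\hat\Phi_{R'}-\hat\Phi_R|^2d\xi\le\kappa_{R'}-\kappa_R$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{inv} and \eqref{cos1}, $\kappa_R\ge\int\Phi_R*\chi_R\,d\mu_R\gtrsim\kappa_R^2I_R^\lambda$, which is (a).

We have $\kappa_R=\lambda\E|Z+B_R|$, where $Z$ is the range of $-X$ before an independent exponential time of rate $\lambda$. So for (b) it suffices to show that $|Z+B_{aR}|\le a^d|Z+B_R|$ for $a>1$. Let first $Z$ be finite. The Voronoi cell $C_z$ of $z\in Z$ is star-shaped about $z$, so $|C_z\cap B(z,aR)|\le a^d|C_z\cap B(z,R)|$, and we sum over $z$. Exhausting a countable dense subset, we get the inequality for arbitrary $Z$ and open balls. For closed balls, apply it with $a'>a$ and let $a'\downarrow a$.

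If $\varepsilon\le R'-R$, then $\Phi_{R'}*\chi_\varepsilon=1$ on $B_R$. Therefore, by \eqref{inv},
\begin{align*}
(2\pi)^{-d}\int\frac{(\hat\mu_{R'}-\hat\mu_R)^2\hat\chi(\varepsilon\xi)}{\lambda+\psi}\,d\xi
&=\int\Phi_{R'}*\chi_\varepsilon\,d\mu_{R'}+\int\Phi_R*\chi_\varepsilon\,d\mu_R-2\kappa_R\\
&\le\kappa_{R'}-\kappa_R .
\end{align*}
Fatou's lemma gives (c).
\end{proof}

The next result does not use \eqref{A}. For pure-jump processes on the line it is \cite[Remark 6]{BGRb}, and for unimodal processes see \cite{U}.

\begin{prop}\label{short}
If $R>0$ and $t\le V^2(R)$, then $S_t(x)\approx1\wedge V(\delta(x))/\sqrt t$.
\end{prop}

\begin{proof}
By \eqref{Slow} only the upper bound is in question, and we may assume that $0<\delta=\delta(x)\le R/4$.

Let $d=1$, $x>R$ and $\tau=\tau_{(R,\infty)}$. On $\{T_R>t\}$ either $\tau>t$ or $|X_{\tau\wedge t}-x|\ge2R$. By \eqref{half}, $\E^x[\tau\wedge t]\lesssim V(\delta)\sqrt t$. Hence \eqref{pruitt} and \eqref{half} give
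$$S_t(x)\lesssim\frac{V(\delta)}{\sqrt t}+h(R)V(\delta)\sqrt t\le\frac{2V(\delta)}{\sqrt t}.$$

Let $d\ge2$. Put $\lambda=1/t$, $R_1=R-\delta$, $R_2=R+2\delta$ and $w=\Phi_{R_2}-\Phi_{R_1}$. Then $w=0$ on $B_{R_1}$. On the shell $\Sigma=\{R<|y|<R_2\}$ we have $w=q_{R_1}\ge q_R(x)$, by \eqref{shift} and isotropy. For every $y\in\Sigma$ the set $\{z\in B_{5\delta}:y+z\in B_{R_1}\}$ contains a ball of radius $\delta$. Therefore
$$q_R(x)^2\,|\Sigma|\,|B_\delta|\le\int_{B_{5\delta}}\|w-w(\cdot+z)\|_2^2\,dz .$$
For $|z|\le5\delta$ we have, by \eqref{d2},
$$|1-e^{iz\cdot\xi}|^2\lesssim1\wedge\delta^2|\xi|^2\le\frac{h(1/|\xi|)}{h(\delta)}\lesssim V^2(\delta)\psi(\xi).$$
So Plancherel's theorem and Lemma \ref{cap}(c), (b) yield
$$q_R(x)^2R^{d-1}\delta\lesssim V^2(\delta)(\kappa_{R_2}-\kappa_{R_1})\lesssim V^2(\delta)\frac\delta R\,\kappa_R .$$
Since $\lambda\ge h(R)$, we have $I^\lambda_R\gtrsim R^{-d}/\lambda$, and $\kappa_R\lesssim R^d/t$ by Lemma \ref{cap}(a). Thus $q_R(x)\lesssim V(\delta)/\sqrt t$, and Proposition \ref{laplace} ends the proof.
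\end{proof}

\section{Hitting times of intervals and balls}

In the next two propositions we assume \eqref{A}, and we let $R>0$, $t>V^2(R)$, $\lambda=1/t$ and $L=L_t>R$.

\begin{prop}\label{up}
For $|x|>R$,
$$S_t(x)\lesssim\frac{V(\delta(x)\wedge R)}{V(R)}\,\frac{\ell_R(|x|)}{\ell_R(L)} .$$
\end{prop}

\begin{proof}
By Proposition \ref{laplace} it is enough to bound $q_R(x)$. We have $\Phi_{R/2}*\chi_{R/2}(0)=1$, and $q_R(x)\le1-\Phi_{R/2}*\chi_{R/2}(x)$ by \eqref{shift}. Hence, by \eqref{inv}, Lemma \ref{fourier} and Lemma \ref{cap},
\begin{equation}\label{far}
q_R(x)\lesssim\kappa_{R/2}\int\frac{\hat\chi(R\xi/2)(1-\cos x\cdot\xi)}{\psi(\xi)}\,d\xi\lesssim\frac{\ell_R(|x|)}{\ell_R(L)},\qquad|x|>R .
\end{equation}
This settles the case $\delta(x)\ge R$.

Let $\delta(x)<R$ and $\tau=\zeta_R\wedge T_R$. The strong Markov property and \eqref{far} give
$$q_R(x)\le\lambda\E^x\tau+\E^xq_R(X_\tau)\lesssim\frac{\E^x\tau}{V^2(L)}+\frac{\E^x[\ell_R(|X_\tau|);\,\zeta_R<T_R]}{\ell_R(L)} .$$
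Here $\E^x\tau\lesssim V^2(R)\pi_R(x)$ by Lemma \ref{barrier}, and $\ell_R(L)\le4V^2(L)R^{-d}$. So the first term is at most $Cm(R)\pi_R(x)/\ell_R(L)$. By \eqref{pruitt}, the numerator of the second term is at most
\begin{align*}
\ell_R(4R)\pi_R(x)+\int_{8R}^\infty\frac{V^2(s)}{s^{d+1}}\,\p^x\big(|X_\tau-x|\ge s/4\big)\,ds
&\lesssim m(R)\pi_R(x)+R^{-d}\E^x\tau\\
&\lesssim m(R)\pi_R(x).
\end{align*}
Finally, $\pi_R(x)\lesssim V(\delta(x))/V(R)$ by Propositions \ref{laplace} and \ref{short}.
\end{proof}

\begin{prop}\label{low}
For $|x|>R$,
$$S_t(x)\gtrsim1\wedge\Big(\frac{V(\delta(x)\wedge R)}{V(R)}\,\frac{\ell_R(|x|)}{\ell_R(L)}\Big).$$
\end{prop}

\begin{proof}
Let $\eta\ge0$ be a fixed smooth radial function which is positive exactly on $B(0,1)$. Then $\eta*\eta$ vanishes outside $B_2$, is bounded below on $B_1$, and is the Fourier transform of a non-negative function. Let $R'=kR$, with $k\ge2$ to be chosen, and
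$$F(y)=\int\frac{\eta*\eta(R'\xi)\cos y\cdot\xi}{\lambda+\psi(\xi)}\,d\xi .$$
This is the $\lambda$-potential of a non-negative function. Therefore $F(x)\ge\Phi_R(x)\min_{B_R}F$, and so
$$q_R(x)F(0)\ge q_R(x)\min_{B_R}F\ge\min_{B_R}F-F(x).$$
Let $R'\le|x|\le L$ and $y\in B_R$. By Lemma \ref{fourier}, with constants independent of $k$,
$$F(0)-F(x)\gtrsim\ell_{R'}(|x|)\gtrsim m(R'),\qquad F(0)-F(y)\lesssim R^2\int_{|\xi|\le2/R'}\frac{|\xi|^2}{\psi(\xi)}\,d\xi\lesssim\frac{m(R')}{k^2},$$
and $F(0)\lesssim I_R^\lambda\lesssim\ell_R(L)$. Fix $k=k(d,A)$ so large that $F(0)-F(y)\le\frac12(F(0)-F(x))$. Then $q_R(x)\gtrsim\ell_{R'}(|x|)/\ell_R(L)$, and $\ell_{R'}\approx\ell_R$ by \eqref{ell}. If $|x|\ge R'\vee L$, then $\delta(x)\ge L/2$ and $S_t(x)\gtrsim1$ by \eqref{Slow}. This proves the claim for $|x|\ge R'$.

For $R<|x|<R'$ we use the strong Markov property, Proposition \ref{laplace} and \eqref{Slow}:
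$$S_t(x)\ge\pi_{R'}(x)\inf_{|y|\ge R'}S_t(y)\gtrsim\frac{V(\delta(x))}{V(R')}\,\frac{\ell_R(R)}{\ell_R(L)} .$$
Since $V(R')\approx V(R)$ and $\ell_R(R)\approx\ell_R(|x|)$, we are done.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{balls}
Let $X$ be an isotropic L\'evy process in $\R^d$ with unbounded $\psi$. If $d\ge2$, then \eqref{i2} holds with constants depending only on $d$. If $d=1$, the following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{A} holds.
\item[(ii)] The estimate \eqref{i2} holds with constants independent of $R$, $t$ and $x$.
\item[(iii)] There is $C$ such that $\p^x(T_R>t)\le C\,\p^y(T_R>t)$ for all $R,t>0$ and $|x|\le|y|$.
\end{itemize}
In this case the constants in (ii) depend only on $A$.
\end{thm}

\begin{proof}
Assume \eqref{A}, which is automatic for $d\ge2$ by Remark \ref{remA}. If $L_t\le R$, the right-hand side of \eqref{i2} equals $1\wedge V(\delta(x))/\sqrt t$, and Proposition \ref{short} applies. If $L_t>R$, we use Propositions \ref{up} and \ref{low}, noting that $\ell_R(\delta(x))\approx\ell_R(|x|)$. Next, (ii) implies (iii) because $g_R$ is increasing.

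Let $d=1$ and assume (iii). Fix $R,\lambda>0$ and put
$$\overline q=\sup_{|y|\le3R}q_R(y),\qquad\underline q=\inf_{|y|\ge3R}q_R(y).$$
Taking Laplace transforms in (iii), we get $\overline q\le C\underline q$. By \eqref{inv} and \eqref{cos1},
\begin{align*}
\kappa_R\overline q&\ge\int\big[\Phi_R*\chi_R(y)-\Phi_R*\chi_R(y+R)\big]\mu_R(dy)\\
&=\frac1{2\pi}\int\frac{\hat\mu_R(\xi)^2\hat\chi(R\xi)(1-\cos R\xi)}{\lambda+\psi(\xi)}\,d\xi
\gtrsim\kappa_R^2R^2\int_0^{1/R}\frac{s^2\,ds}{\lambda+\psi(s)} .
\end{align*}
Let $M=\sup U^\lambda\ind_{B_R}<\infty$. The strong Markov property at $T_R$ gives $U^\lambda\ind_{B_R}\le M\Phi_R$. Using it again at $\tau_{(-3R,3R)}$, together with \eqref{pruitt}, we get $M\le cV^2(R)+(1-\underline q)M$. Moreover,
$$2R=\int_{B_R}\Phi_R\,dx=\int U^\lambda\ind_{B_R}\,d\mu_R\le\kappa_RM .$$
Hence $\underline q\lesssim\kappa_RV^2(R)/R$. Combining these bounds, we obtain
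$$\int_0^{1/R}\frac{s^2\,ds}{\lambda+\psi(s)}\lesssim C\,\frac{V^2(R)}{R^3}.$$
Letting $\lambda\to0$ gives \eqref{A}.
\end{proof}

\begin{rem}
If $d=1$ and $\psi\in\WLSC(\alpha,\gamma)$ with $\alpha>1$, then $\ell_R(r)\approx V^2(r)/r\approx K(r)$ for $r\ge R$ (see \cite[Lemma 2.14]{GR}), and we recover \cite[Theorem 5.5]{GR}. If $d\ge3$, then $\ell_R\approx m(R)$, and \eqref{i2} becomes $1\wedge V(|x|-R)/(\sqrt t\wedge V(R))$.
\end{rem}

\begin{exmp}
Let $d=1$ and $\psi(s)=|s|+s^2$. For this process \cite[Remark 5]{GR} gives a lower bound with a constant depending on $R$. Here $V(r)\approx r\wedge\sqrt r$ and $L_t\approx\sqrt t\vee t$. Uniformly in $|x|>R>0$ and $t>V^2(R)$ we obtain
$$\p^x(T_R>t)\approx1\wedge\Big(\frac{V(|x|-R)}{V(|x|)}\,\frac{\log\frac{1+2|x|}{1+R}}{\log\frac{1+2L_t}{1+R}}\Big).$$
For $x=2R$, $t=R^2$ and large $R$ this is of order $1/\log R$, whereas $K(x)/K(L_t)\approx1$. So the formula of \cite[Theorem 5.5]{GR} does not extend to this process uniformly in $R$.
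\end{exmp}

\begin{exmp}
Let $d=2$ and $\E|X_1|^2<\infty$. Then $V(r)\approx r$ for $r\ge1$. With constants depending on $\psi$,
$$\p^x(T_1>t)\approx1\wedge\frac{V\big((|x|-1)\wedge1\big)\log(2|x|)}{\log(1+t)},\qquad|x|>1,\ t\ge1 .$$
\end{exmp}

\begin{exmp}\label{bad}
Let $d=1$ and $\psi(s)=s^2+\sum_{j\ge1}(1-\cos(j!\,s))/j!$. This process hits points, so Theorem \ref{points} applies to it. Put $s_n=2\pi/n!$. For $s_n(1-n^{-1/2})\le s\le s_n$ we have $\psi(s)\lesssim1/(n\cdot n!)$. To see this, use $1-\cos v\le v^2/2$ for $j<n$, the same bound with $v=n!(s-s_n)$ for $j=n$, and $1-\cos v\le2$ for $j>n$. Hence $\int_0^{s_n}s^2\psi(s)^{-1}ds\gtrsim\sqrt n\,n!\,s_n^3$. On the other hand, $\psi^*(s_n)\ge\psi(s_n/2)\ge2/n!$. So \eqref{A} fails, and with it (ii) and (iii).
\end{exmp}

\section{Heat kernel estimates}

In this section $X$ is unimodal, so that $\psi(s)\approx h(1/s)$. Let $R>0$ and $D=\{|x|>R\}$. We write $x\sim y$ if $x$ and $y$ lie in the same component of $D$, which is no restriction when $d\ge2$. The heat kernel of $D$ is
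\begin{equation}\label{hunt}
p^D_t(x,y)=p_t(x-y)-\E^x[p_{t-\tau_D}(X_{\tau_D}-y);\,\tau_D<t].
\end{equation}
It is symmetric, increases with the domain and satisfies the Chapman--Kolmogorov equations.

Up to and including Proposition \ref{hklow} we assume that $\psi\in\WLSC(\alpha,\gamma)$ with $\alpha>0$. Then $p_t$ is bounded and continuous, and
\begin{equation}\label{sc}
h(ar)\lesssim a^{-\alpha}h(r),\qquad a\ge1,\ r>0 .
\end{equation}
In particular $L_{at}\approx L_t$ for each fixed $a$. We abbreviate $L=L_t$.

The first lemma is \cite[Lemma 1.10]{BGRd}; see also \cite[Lemma 6.6]{GR}. Its proof uses only the strong Markov property and the Ikeda--Watanabe formula, so a Gaussian part is allowed when the two sets are at a positive distance.

\begin{lem}\label{IW}
Let $U_1,U_3$ be open subsets of an open set $G$, at a positive distance from each other, and let $U_2=G\setminus(U_1\cup U_3)$. For $x\in U_1$ and $y\in U_3$,
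\begin{align*}
p_t^G(x,y)&\le\p^x(X_{\tau_{U_1}}\in U_2)\sup_{s<t,\,z\in U_2}p_s(z-y)+\E^x\tau_{U_1}\sup_{u\in U_1,\,z\in U_3}\nu(z-u),\\
p_t^G(x,y)&\ge t\,\p^x(\tau_{U_1}>t)\,\p^y(\tau_{U_3}>t)\inf_{u\in U_1,\,z\in U_3}\nu(z-u).
\end{align*}
\end{lem}

Bounds like part (a) of the next lemma are known, cf.\ \cite{GS}. We give a proof in order to control the constants.

\begin{lem}\label{free}
\begin{itemize}
\item[(a)] For every $a\ge1$ we have $c(a)L^{-d}\lesssim p_t(aL)\le p_t(0)\lesssim L^{-d}$ with $c(a)>0$.
\item[(b)] There is $c_0=c_0(d)>0$ such that if $th(r)\le c_0$, then $p_s(2r)\le2p_t(r)$ for $s\le t$, and $t\nu(2r)\le2p_t(r)$.
\item[(c)] There is $c=c(d)>0$ with the following property. If $th(r)\le c_0$, $w\sim w'$, $\delta(w)\wedge\delta(w')\ge4r$, and $n\ge1\vee6|w-w'|/r$ is an integer, then
$$p^D_{nt}(w,w')\ge r^{-d}\big(c\,r^dp_t(r)\big)^n .$$
\end{itemize}
\end{lem}

\begin{proof}
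(a) For $|\xi|\ge1/L$ we have $t\psi(\xi)\gtrsim(L|\xi|)^\alpha$, so $p_t(0)\lesssim L^{-d}$ by Fourier inversion.

Let $Y$ be $X$ with the jumps larger than $L$ removed, and let $\Gamma=\sigma^2d+\int_{|z|\le L}|z|^2\nu(dz)$. By \eqref{sc} there is a constant $k$ with $h(L/k)\ge2h(L)$. Then
$$\Gamma/L^2\le h(L)\le h(L/k)-h(L)\le k^2\Gamma/L^2 .$$
So the variance $v$ of $Z=Y^1_t/L$ lies in $[v_0,2]$, where $v_0=1/(dk^2)$. The L\'evy--Khintchine formula gives $vb^2/2\le\log\E e^{bZ}\le v\cosh b$ for $b>0$. Choose $b$ with $e^{v_0b^2/2}\ge2e^{ab}$. By the Paley--Zygmund inequality,
$$\p(Z\ge a)\ge\p\big(e^{bZ}\ge\tfrac12\E e^{bZ}\big)\ge\tfrac14e^{-2\cosh2b}=:2c_1 .$$
By Chebyshev's inequality, $\p(|Y_t|>a'L)\le c_1$ for a suitable constant $a'$. With probability at least $e^{-1}$, independently of $Y$, no jump is removed up to time $t$. Thus $p_t(aL)|B_{a'L}|\ge\p(aL\le|X_t|\le a'L)\ge c_1/e$.

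(b) By \eqref{pruitt} we can choose $c_0$ so that $\p(\sup_{s\le t}|X_s|\ge r/3)\le1/4$. Then $p_t(r)\ge p_s(2r)\p(|X_{t-s}|\le r)$ gives the first inequality. The second follows from Lemma \ref{IW} with $G=\R^d$ and two balls of radius $r/3$ whose centres are at distance $r$.

(c) If $\delta(z)\ge3r$ and $|z-z'|\le r$, then \eqref{hunt} and (b) give
$$p_t^D(z,z')\ge p_t(r)-\tfrac14\sup_{s\le t}p_s(2r)\ge\tfrac12p_t(r).$$
The points $w,w'$ are joined in $\{\delta\ge4r\}$ by a curve of length at most $2|w-w'|$: in the segment between them, replace the chord of $B_{R+4r}$, if there is one, by a shortest arc of the sphere. Take points $w=w_0,\dots,w_n=w'$ on this curve with $|w_i-w_{i-1}|\le r/3$. In the Chapman--Kolmogorov equation, restrict the $i$-th variable to $B(w_i,r/3)$. This gives the lower bound $(p_t(r)/2)^n|B_{r/3}|^{n-1}$.
\end{proof}

The next lemma shows that a surviving path has a fair chance of ending away from the boundary and not far from its starting point.

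\begin{lem}\label{leave}
There are constants $M\ge1$ and $\varepsilon\in(0,1)$ such that for all $x\in D$ and $t>0$,
$$\p^x(\tau_{D\cap B(x,ML)}>t)\ge\tfrac34S_t(x),\qquad\int_{E_x}p_t^D(x,u)\,du\ge\tfrac14S_t(x),$$
where $E_x=\{u\sim x:|u-x|<ML,\ \delta(u)\ge\varepsilon L\}$.
\end{lem}

\begin{proof}
By \eqref{pruitt}, \eqref{sc} and Proposition \ref{laplace},
$$\p^x\Big(T_R>t,\ \sup_{s\le t}|X_s-x|\ge ML\Big)\lesssim h(ML)\,\E^x[T_R\wedge t]\lesssim M^{-\alpha}S_t(x).$$
This gives the first claim for large $M$. Next,
\begin{equation}\label{diag}
p_t^D(x,u)\le S_{t/2}(x)\,p_{t/2}(0)\lesssim S_t(x)L^{-d},
\end{equation}
and the set $\{u\in B(x,ML):0<\delta(u)<\varepsilon L\}$ has volume at most $C\varepsilon M^{d-1}L^d$. So for small $\varepsilon$ the set $E'=\{u\in B(x,ML):\delta(u)\ge\varepsilon L\}$ has mass at least $S_t(x)/2$ under $p_t^D(x,\cdot)$. If $d\ge2$, then $E'=E_x$.

If $d=1$ and $x>R$, then $E'\subset E_x\cup(-E_x)$. It remains to show that $\E^x[f(X_t);T_R>t]\ge0$ for $f=\ind_{E_x}-\ind_{-E_x}$. We use reflection, as in \cite{KR}. Consider the bounded odd functions which are non-negative on $(0,\infty)$. This class is preserved by convolution with $p_s$, by unimodality, and by multiplication by $\ind_{\{|u|>R+a\}}$. Hence
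$$\E^x\big[f(X_t);\ |X_{jt/2^n}|>R+a\text{ for }1\le j\le2^n\big]\ge0 .$$
Let $n\to\infty$ and then $a\downarrow0$. The limiting event is $\{\inf_{s\le t}|X_s|>R\}$, which equals $\{T_R>t\}$ almost surely by quasi-left continuity.
\end{proof}

\begin{prop}\label{hkup}
For $x,y\in D$ and $t>0$ we have $p_t^D(x,y)\lesssim S_t(x)S_t(y)\,p_t((x-y)/8)$.
\end{prop}

\begin{proof}
Let $r=|x-y|$. We first show that
\begin{equation}\label{one}
p_t^D(x,y)\lesssim S_t(x)\,p_t(r/8).
\end{equation}
By \eqref{sc} there is a constant $M_0\ge4$ such that $th(r/8)\le c_0$ for $r>M_0L$. If $r\le M_0L$, then \eqref{one} follows from \eqref{diag} and Lemma \ref{free}(a). Otherwise put $U_1=D\cap B(x,L)$ and $U_3=D\cap B(y,r/2)$. By the Markov property at time $t$, \eqref{pruitt} and Proposition \ref{laplace},
$$\E^x\tau_{U_1}\le\E^x[T_R\wedge t]+S_t(x)\,\E^0\tau_{B(0,2L)}\lesssim tS_t(x).$$
By \eqref{pruitt} again, $\p^x(X_{\tau_{U_1}}\in D)\lesssim h(L)\E^x\tau_{U_1}\lesssim S_t(x)$. Lemmas \ref{IW} and \ref{free}(b) now give
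$$p_t^D(x,y)\lesssim S_t(x)\Big(\sup_{s<t}p_s(r/2)+t\nu(r/4)\Big)\lesssim S_t(x)\,p_t(r/8).$$
By \eqref{one}, symmetry and the semigroup property,
$$p^D_{2t}(x,y)\lesssim S_t(x)S_t(y)\int p_t\Big(\frac{x-z}8\Big)p_t\Big(\frac{z-y}8\Big)dz=8^dS_t(x)S_t(y)\,p_{2t}\Big(\frac{x-y}8\Big).$$
Finally, $S_t\approx S_{2t}$ by Proposition \ref{laplace}.
\end{proof}

In the lower bound no estimate of $p_t$ far from the origin is available. We get around this by separating the large jumps and iterating a tail bound, in the spirit of Hoffmann-J{\o}rgensen's inequality \cite{HJ}.

\begin{prop}\label{hklow}
There is $N=N(d)$ such that $p_t^D(x,y)\gtrsim S_t(x)S_t(y)\,p_t(N(x-y))$ for $x\sim y$ and $t>0$.
\end{prop}

\begin{proof}
We prove the bound at time $3t$. Let $r=|x-y|$. By Lemma \ref{leave},
\begin{equation}\label{red}
p^D_{3t}(x,y)\ge\tfrac1{16}S_{3t}(x)S_{3t}(y)\inf_{u\in E_x,\,v\in E_y}p_t^D(u,v).
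\end{equation}
Fix $u\in E_x$ and $v\in E_y$. Let $M_1\ge2M$ be a large constant, to be chosen in Case 2.

\textbf{Case 1.} $r\le M_1L$. Put $\rho=\varepsilon L/4$. Take an integer $n$, depending only on $d,\alpha,\gamma$, such that $n\ge6(M_1+2M)L/\rho$ and $th(\rho)/n\le c_0$. Since $L_{t/n}\approx L\approx\rho$, Lemma \ref{free}(a) gives $\rho^dp_{t/n}(\rho)\gtrsim1$. By Lemma \ref{free}(c), $p_t^D(u,v)\gtrsim L^{-d}\gtrsim p_{3t}(0)$, and \eqref{red} gives the claim.

\textbf{Case 2.} $r>M_1L$. Put
$$\rho=\frac r{5\sqrt d},\qquad n=\lceil420\sqrt d\,\rceil,\qquad k=n+2,\qquad s=t/k .$$
Let $Y$ be $X$, started at $0$, with the jumps larger than $2r$ removed. Let $\zeta$ be the exit time of $Y$ from $B(0,r)$, and
$$\theta=\p(\zeta\le s),\qquad\eta=\p\Big(\sup_{s'\le t}|Y_{s'}|\ge\rho\Big)\ge\theta .$$
By \eqref{pruitt} for $Y$ and by \eqref{sc}, we can make $th(\rho)$ and $\eta$ as small as we wish by taking $M_1$ large. In particular we may assume that $\eta\le1/2$ and $th(\rho)\le c_0\wedge\frac12$. Then with probability at least $1/2$, independently of $Y$, we have $X=Y$ on $[0,t]$. Since $|Y_\zeta|\le3r$, the strong Markov property gives
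\begin{equation}\label{iter}
\p(|Y_s|\ge3jr)\le\theta^j,\qquad j=1,2,\dots,
\end{equation}
and also $\p(\rho\le|Y_s|\le4r)\ge\theta(1-\eta)$. The latter implies
\begin{equation}\label{ps}
\rho^dp_s(\rho)\gtrsim\theta .
\end{equation}

Let $W_u=\{w\sim u:|w-u|<6r,\ \delta(w)\ge4\rho\}$. We claim that
\begin{equation}\label{Wu}
\int_{W_u}p^D_s(u,w)\,dw\gtrsim\theta .
\end{equation}
Let $Z=Y\cdot u/|u|$, and let $\zeta_+$ and $\zeta_-$ be the entrance times of $Z$ into $[5\rho,\infty)$ and $(-\infty,-\varepsilon L]$. Some coordinate of $Y_\zeta$ has modulus at least $5\rho$, so $\p(\zeta_+\le s)\ge\theta/(2d)$ by isotropy. By \eqref{half}, for large $M_1$,
$$\p(\zeta_->s)\ge c\varepsilon-th(2r)\ge c\varepsilon/2 .$$
The strong Markov property at $\zeta_-$ gives $\p(\zeta_-<\zeta_+\le s)\le\p(\zeta_-\le s)\p(\zeta_+\le s)$. Hence
$$\p(\zeta_+\le s,\ \zeta_+<\zeta_-)\ge\p(\zeta_+\le s)\,\p(\zeta_->s)\ge\frac{c\varepsilon\theta}{4d}.$$
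After $\zeta_+$, the process $Z$ stays above $4\rho$ until time $s$ with conditional probability at least $1/2$. By \eqref{iter}, $\p(|Y_s|\ge6r)\le\eta\theta$. So for large $M_1$,
$$\p\big(\zeta_->s,\ Z_s\ge4\rho,\ |Y_s|<6r\big)\ge\Big(\frac{c\varepsilon}{8d}-\eta\Big)\theta\gtrsim\theta .$$
On this event $u+Y$ stays in the half-space $\{w:w\cdot u/|u|>R\}\subset D$ up to time $s$, and ends in $W_u$. This proves \eqref{Wu}. The same bound holds for $v$.

For $w\in W_u$ and $w'\in W_v$ we have $w\sim w'$ and $|w-w'|\le14r\le n\rho/6$. By Lemma \ref{free}(c) and \eqref{ps}, $p^D_{ns}(w,w')\gtrsim r^{-d}\theta^n$. With \eqref{Wu} this gives $p_t^D(u,v)\gtrsim r^{-d}\theta^k$.

Next we apply Lemma \ref{IW} at time $3t$ with $U_1=D\cap B(x,r/3)$ and $U_3=D\cap B(y,r/3)$. For large $M_1$ we have $r/3\ge ML_{3t}$, so the first part of Lemma \ref{leave} is available. Together with \eqref{red} we obtain
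\begin{equation}\label{two}
p^D_{3t}(x,y)\gtrsim S_{3t}(x)S_{3t}(y)\big(r^{-d}\theta^k+t\nu(2r)\big).
\end{equation}

It remains to bound the free kernel. The process $Y$ is unimodal; let $p^Y$ be its density. By \eqref{iter},
$$\p(|Y_{3t}|\ge9k^2r)\le3k\,\p(|Y_s|\ge3kr)\le3k\theta^k,$$
so $p^Y_{3t}(Nr)\lesssim r^{-d}\theta^k$ with $N=10k^2$. The removed jumps form an independent compound Poisson process whose L\'evy density is bounded by $\nu(2r)$. Therefore $p_{3t}\le p^Y_{3t}+3t\nu(2r)$. Comparing this with \eqref{two} completes the proof.
\end{proof}

We now stop assuming the lower scaling, and show that it cannot be omitted.

\begin{prop}\label{nec}
Suppose that there are $b,C\ge1$ such that
$$p_t^D(x,y)\le C\,S_t(x)S_t(y)\,p_t((x-y)/b)$$
for all $R,t>0$ and all distinct $x,y\in D$. Then $\psi\in\WLSC(\alpha,\gamma)$ for some $\alpha,\gamma>0$.
\end{prop}

\begin{proof}
In this proof constants may depend on $b$ and $C$. Let $t,a,r>0$, $R=L_t$ and $H=\{w:w_1>R\}$. Take $x,y$ on the first axis with $x_1=R+a$ and $y_1=R+a+r$, and let $\bar y$ be the reflection of $y$ in $\partial H$. For $w\notin H$ we have $p_s(w-y)\le p_s(w-\bar y)$. So \eqref{hunt} for $H$ gives
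$$p_t^D(x,y)\ge p_t^H(x,y)\ge p_t(x-y)-p_t(x-\bar y).$$
By the assumption and Proposition \ref{short},
\begin{equation}\label{star}
p_t(r)-p_t(r+2a)\lesssim\frac{V(a)V(a+r)}t\,p_t(r/b).
\end{equation}
Suppose that $p_t$ is unbounded. Fixing a small $a$, we get from \eqref{star} that $r^dp_t(r)\le\frac12(r/b)^dp_t(r/b)$ for all small $r$. By iteration this contradicts $|B_r|p_t(r)\le1$. So every $p_t$ is bounded. Hence $e^{-t\psi}$ is integrable and $p_t$ is continuous.

Let $r\to0$ in \eqref{star} and take $a=L_{\epsilon t}$, where $0<\epsilon<1$. Then
$$p_t(0)-p_t(w)\lesssim\epsilon\,p_t(0),\qquad|w|\le2a .$$
For a small constant $\epsilon$ this has two consequences. First, $p_t(0)\le2p_t(2a)\lesssim L_{\epsilon t}^{-d}$. Second, averaging over $w\in B_{2a}$ and using \eqref{mean}, we see that at least half of $\int e^{-t\psi}d\xi$ comes from $\{|\xi|\le1/a\}$. There $t\psi\le2/\epsilon$, so $p_t(0)\le2e^{2/\epsilon}p_{2t}(0)$. Since $t\psi(\xi)\le2$ for $|\xi|\le1/L_t$, we conclude that
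$$L_t^{-d}\lesssim p_t(0)\lesssim p_{2t/\epsilon}(0)\lesssim L_{2t}^{-d}.$$
Thus there is $k>1$ with $h(kr)\le h(r)/2$ for all $r>0$. This gives the lower scaling with $\alpha=\log2/\log k$.
\end{proof}

We collect these results in the last theorem. The survival probabilities in it are given explicitly by Theorem \ref{balls}.

\begin{thm}\label{HK}
Let $X$ be a unimodal L\'evy process in $\R^d$ with unbounded $\psi$, and let $D=\{|x|>R\}$, $R>0$.
\begin{itemize}
\item[(a)] If $\psi\in\WLSC(\alpha,\gamma)$ with $\alpha>0$, then there are $N=N(d)$ and $C=C(d,\alpha,\gamma)$ such that for $t>0$ and $x,y$ in the same component of $D$,
$$C^{-1}p_t\big(N(x-y)\big)\le\frac{p_t^D(x,y)}{\p^x(T_R>t)\,\p^y(T_R>t)}\le C\,p_t\big((x-y)/8\big).$$
The upper bound holds for all $x,y\in D$. Conversely, if it holds with a constant independent of $R,t,x,y$, then $\psi$ has the lower scaling with some $\alpha>0$.
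\item[(b)] Let $d=1$. Then \eqref{i3} holds for all $R,t>0$ and $x,y\in D$ with uniform constants if and only if $\psi\in\WLSC(\alpha,\gamma)\cap\WUSC(\beta,\gamma')$ for some $0<\alpha\le\beta<2$ and $\gamma,\gamma'>0$. The constants then depend only on these four parameters.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) consists of Propositions \ref{hkup}, \ref{hklow} and \ref{nec}.

Let $d=1$ and assume both scalings. By \cite[Corollary 23]{BGRa}, $\nu(r)\approx h(r)/r$ and $p_t(r)\approx L^{-1}\wedge t\nu(r)$. Hence dilations change $p_t$ only by constant factors, and $p_t(r)\approx t\nu(r\vee L)$. By (a), only the lower bound for $x>R$, $y<-R$ remains to be proved.

For $u\in E_x$ and $v\in E_y$ let $U_1=(R,\infty)\cap B(u,M'L)$ and $U_3=(-\infty,-R)\cap B(v,M'L)$. By \eqref{half}, \eqref{pruitt} and \eqref{sc}, for a large constant $M'$,
$$\p^u(\tau_{U_1}>t)\ge c\varepsilon-C(M')^{-\alpha}\gtrsim1,$$
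and similarly for $v$. Lemma \ref{IW} gives
$$p_t^D(u,v)\gtrsim t\nu\big(|x-y|+2(M+M')L\big)\approx p_{3t}(x-y).$$
Now apply \eqref{red}, whose derivation did not use $x\sim y$.

Conversely, suppose that \eqref{i3} holds uniformly. The lower scaling follows from Proposition \ref{nec}. Take $t=V^2(R)$ and $x=2R$, and integrate \eqref{i3} over $y\in(-3R,-2R)$. By \eqref{Slow} and Lemma \ref{free}(a), $\p^x(T_R>t,\ X_t<0)$ is bounded below by a positive constant. This event requires a jump larger than $2R$ by time $t$. Hence there is $c\in(0,1)$ such that $\nu(\{|z|>r\})\ge c\,h(r)$ for all $r>0$. Since $(r^2h(r))'=2r\,\nu(\{|z|>r\})$, the function $r^{2-2c}h(r)$ is non-decreasing. This is the upper scaling with $\beta=2-2c$.
\end{proof}

\begin{rem}
Part (a) applies, for instance, to the planar relativistic stable processes, $\psi(\xi)=(1+|\xi|^2)^{\alpha/2}-1$, which are recurrent and do not hit points. When $|x-y|\lesssim L_t$, its two bounds are comparable, by Lemma \ref{free}(a). For $d=1$ without the upper scaling, we do not determine the order of $p_t^D(x,y)$ for $x$ and $y$ on opposite sides of the interval. Part (b) shows only that \eqref{i3} cannot then hold uniformly on $D\times D$.
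\end{rem}

\end{document}
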